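\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rk}{\mathrm{R}}
\newcommand{\brk}{\underline{\mathrm{R}}}
\newcommand{\trk}{\mathrm{R}^{\otimes}}
\newcommand{\ark}{\widetilde{\mathrm{R}}}
\newcommand{\kron}{\boxtimes}
\newcommand{\mm}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}

\title{Tensor rank is far from multiplicative\\ under the tensor product}
\author{Claude}
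\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tensor asymptotic rank $\trk(t)$ is the growth rate of the rank of the tensor powers $t^{\otimes N}$, with all legs kept separate. Christandl, Jensen and Zuiddam proved that it is at most the border rank of $t$, and deduced that rank is not multiplicative. We show that, up to a constant factor, border rank can be replaced in their bound by the border rank per copy of a direct sum of copies of $t$. We then show that this quantity is small for all 3-tensors.

For fixed $a$ and large $n$, every complex $a\times n\times n$ tensor has $\trk(t)\le 116\,n$. This is optimal up to the absolute constant, while the border rank of a general such tensor is of order $an$. For $a\le n^{\alpha}$ we prove $\trk(t)\le n^{1+\alpha^{4/3}+o(1)}$. For large $n$, every $n\times n\times n$ tensor has $\trk(t)\le n^{1.73}$, while the general border rank is of order $n^2$.
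\end{abstract}

\section{Introduction}

We work over $\CC$. A $k$-tensor is an element $t$ of a product $V_1\otimes\cdots\otimes V_k$ of finite-dimensional spaces, called its legs. Its \emph{rank} $\rk(t)$ is the least number of simple tensors that sum to $t$. Its \emph{border rank} $\brk(t)$ is the least $r$ for which $t$ is a limit of tensors of rank at most $r$. The tensor power $t^{\otimes N}$ has $kN$ legs. Grouping the $N$ copies of each $V_i$ gives the Kronecker power $t^{\kron N}$, which has $k$ legs. The \emph{tensor asymptotic rank} and the \emph{asymptotic rank} of $t$ are
\[
\trk(t)=\lim_{N\to\infty}\rk(t^{\otimes N})^{1/N},
\qquad
\ark(t)=\lim_{N\to\infty}\rk(t^{\kron N})^{1/N}.
\]
We have $\ark(t)\le\trk(t)$, and both are at least the rank of any flattening of $t$ into a matrix. Our starting point is the following result of Christandl, Jensen and Zuiddam.

\begin{proposition}[\cite{CJZ}]\label{cjz}
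Every tensor $t$ satisfies $\trk(t)\le\brk(t)$. Hence, if $\brk(t)<\rk(t)$, then $\rk(t^{\otimes N})<\rk(t)^N$ for all large $N$.
\end{proposition}

This gives no saving for a general tensor, whose rank and border rank agree. In $\CC^a\otimes\CC^n\otimes\CC^n$ their common value is at least $an^2/(a+2n)$, by counting parameters. We prove that $\trk$ is much smaller than this for every tensor in the space.

\begin{theorem*}
The following bounds hold uniformly for all $t\in\CC^a\otimes\CC^n\otimes\CC^n$.
\begin{enumerate}
\item If $a$ is fixed and $n$ is large enough in terms of $a$, then $\trk(t)\le 116\,n$.
\item If $0<\alpha\le1$ is fixed and $a\le n^\alpha$, then $\trk(t)\le n^{1+\alpha^{4/3}+o(1)}$.
\item If $a=n$ and $n$ is large enough, then $\trk(t)\le n^{1.73}$.
\end{enumerate}
In particular, if the rank of $t$ exceeds the relevant bound, then it is not multiplicative under high tensor powers, whether or not $\brk(t)<\rk(t)$.
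\end{theorem*}

In the first statement we may take $n$ to be the largest flattening rank of $t$, and then
\[
n\le\trk(t)\le116\,n .
\]
So the statement determines $\trk$ up to an absolute factor for every large 3-tensor with one bounded leg.

\begin{example}
Let $t\in\CC^{10^6}\otimes\CC^n\otimes\CC^n$ be general, with $n$ large. Then $\rk(t)=\brk(t)\ge 499\,999\,n$, and yet $\trk(t)\le116\,n$.
\end{example}

The quantity $\trk$ was named by Christandl, Gesmundo and Jensen \cite{CGJ}. They showed that the inequality in Proposition~\ref{cjz} can be strict, by giving tensors in $\CC^3\otimes\CC^n\otimes\CC^n$ of border rank $n+2$ whose squares have border rank at most $(n+2)^2-1$. Ballico, Bernardi, Gesmundo, Oneto and Ventura \cite{BBGOV} found geometric conditions for such drops, and Canino, Casarotti and Santarsiero \cite{CCS} sharpened the bounds for products of $W$ tensors. We know of no published bound of the form $\trk(t)=o(n^2)$ for general $n\times n\times n$ tensors.

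More is known for the Kronecker product. Strassen's argument \cite{Str88} gives $\ark(t)\le n^{2\omega/3}$ for $n\times n\times n$ tensors, where $\omega$ is the exponent of matrix multiplication; see \cite{AL} for a refinement. With the recent bound $\omega\le9/4$ \cite{OAI} this is at most $n^{3/2}$. That argument merges legs of different copies of $t$, which is not allowed in a tensor power.

Our approach goes through direct sums. Define the \emph{amortised border rank}
\[
\rho(t)=\inf_{m\ge1}\frac{\brk(t^{\oplus m})}{m}\le\brk(t).
\]
In Section~\ref{secsum} we prove that every $k$-tensor satisfies
\begin{equation}\label{transferintro}
\trk(t)\le 2^k\ee\,(\rho(t)+1),
\end{equation}
where $\ee$ is Euler's number. To bound $\rho(t)$, we attach an identity matrix to two legs of $t$ and write the result as a commutator. One of the two terms absorbs all coefficients of $t$ into the second leg, and the other absorbs them into the third leg. What remains is matrix multiplication. In Section~\ref{secthin} we do this with the relation $\partial x-x\partial=1$ and obtain the first statement (Proposition~\ref{thin}). Section~\ref{secfock} supplies a commutator identity with smaller matrices, from which we obtain the other two statements in Section~\ref{seclarge} (Propositions~\ref{alpha} and~\ref{cubic}).

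The exponents in the last two statements use recent bounds on rectangular matrix multiplication \cite{Uzn,ABZ}. The first statement does not use them, and older bounds already give $1.87$ in place of $1.73$ (Remark~\ref{old}).

We do not know whether these exponents are optimal. In particular, we do not reach the exponent $3/2$ known for Kronecker powers. The best constant in the first statement is also open. It is at least $3/2$, because Strassen's flattening \cite{Str83} gives the lower bound $3n/2$ for general $3\times n\times n$ tensors, and such bounds are multiplicative \cite[Section~4]{CJZ}.

\section{Direct sums and tensor powers}\label{secsum}

We write $s\le t$ if $s$ is a \emph{restriction} of $t$, that is, the image of $t$ under a tensor product of linear maps on the legs. A \emph{degeneration} of $t$ is a limit of restrictions. Both relations are preserved by Kronecker products, and neither increases border rank. If $s=s_1+s_2$ with $s_1\le t_1$ and $s_2\le t_2$, then $s\le t_1\oplus t_2$.

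The next theorem turns any saving in a direct sum into a saving in a tensor power. The polarisation identity in its proof is the one behind Ryser's formula for the permanent \cite{Ryser}.

\begin{theorem}\label{transfer}
Let $t$ be a nonzero $k$-tensor, let $m\ge1$ and let $r=\brk(t^{\oplus m})$. Then
\[
\brk(t^{\otimes m})\le 2^{km}\binom{r+m-1}{m}.
\]
Consequently \eqref{transferintro} holds.
\end{theorem}

\begin{proof}
Let $t\in V_1\otimes\cdots\otimes V_k$. Take copies $V_{i,1},\dots,V_{i,m}$ of each $V_i$ and put $W_i=\bigoplus_j V_{i,j}$. We compute in the symmetric algebra of $W_1\oplus\cdots\oplus W_k$. Its component of degree one in each of the $km$ spaces $V_{i,j}$ is $\bigotimes_{i,j}V_{i,j}$. Let $\pi$ be the projection onto this component.

Identify $W_1\otimes\cdots\otimes W_k$ with the component of degree one in each $W_i$. Then $t^{\oplus m}=t_1+\cdots+t_m$, where $t_j$ is the copy of $t$ on $V_{1,j},\dots,V_{k,j}$. Hence
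\begin{equation}\label{multilinear}
\pi\bigl((t_1+\cdots+t_m)^m\bigr)=m!\;t^{\otimes m}.
\end{equation}

Let $g=\sum_{s=1}^r w_{1,s}\cdots w_{k,s}$, with $w_{i,s}\in W_i$, be any tensor of rank at most $r$. Since the algebra is commutative, $g^m$ is a linear combination of the products
\begin{equation}\label{product}
\prod_{i=1}^k\bigl(w_{i,s_1}\cdots w_{i,s_m}\bigr),
\qquad 1\le s_1\le\cdots\le s_m\le r.
\end{equation}
There are $\binom{r+m-1}{m}$ of these. Apply the identity
\[
m!\;w_1\cdots w_m=\sum_{I\subseteq[m]}(-1)^{m-|I|}\Bigl(\sum_{l\in I}w_l\Bigr)^m
\]
to each of the $k$ factors in \eqref{product}. This writes \eqref{product} as a linear combination of at most $2^{km}$ elements $u_1^m\cdots u_k^m$ with $u_i\in W_i$. If $u_i=\sum_j u_{i,j}$ with $u_{i,j}\in V_{i,j}$, then
\[
\pi(u_1^m\cdots u_k^m)=(m!)^k\bigotimes_{i,j}u_{i,j},
\]
which is a simple tensor. Therefore $\rk(\pi(g^m))\le2^{km}\binom{r+m-1}{m}$. The map $g\mapsto\pi(g^m)$ is continuous, so letting $g$ tend to $t^{\oplus m}$ and using \eqref{multilinear} proves the first claim.

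By Proposition~\ref{cjz} we have $\trk(t)^m=\trk(t^{\otimes m})\le\brk(t^{\otimes m})$. The binomial coefficient is at most $(\ee(r+m)/m)^m$, so $\trk(t)\le2^k\ee\,(r/m+1)$. Taking the infimum over $m$ gives \eqref{transferintro}.
\end{proof}

We will produce direct sums from matrix multiplication. With $b_1,b_2,\dots$ denoting standard basis vectors, let
\[
\mm{n_1,n_2,n_3}=\sum_{i\in[n_1]}\sum_{j\in[n_2]}\sum_{l\in[n_3]}
(b_i\otimes b_j)\otimes(b_j\otimes b_l)\otimes(b_l\otimes b_i).
\]
The restrictions of this tensor are exactly the tensors of the form $\sum_{i,j,l}u_{ij}\otimes v_{jl}\otimes w_{li}$. Its rank is symmetric in $n_1,n_2,n_3$, and the three parameters multiply under $\kron$. The tensor $\mm{1,1,q}$ is an identity matrix on the last two legs.

\begin{lemma}\label{borrow}
For every 3-tensor $t$ and every $q\ge1$,
\[
\rho(t)\le\frac{4}{3q^2}\,\rk\bigl(t\kron\mm{q,q,q}\bigr).
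\]
\end{lemma}

\begin{proof}
Strassen \cite[Theorem~6.6]{Str87} proved that $\mm{q,q,q}$ degenerates to the unit tensor $\sum_{i=1}^m b_i\otimes b_i\otimes b_i$ with $m=\lceil3q^2/4\rceil$. Hence $t\kron\mm{q,q,q}$ degenerates to $t^{\oplus m}$.
\end{proof}

\section{Tensor asymptotic rank is linear when one leg is bounded}\label{secthin}

Let $d(a,\ell)=\binom{a+\ell-1}{\ell}$ be the dimension of the space of forms of degree $\ell$ in $a$ variables. For fixed $a$,
\begin{equation}\label{ratio}
\frac{d(a,\ell+1)}{d(a,\ell)}=\frac{a+\ell}{\ell+1}\longrightarrow1
\qquad(\ell\to\infty).
\end{equation}

\begin{lemma}\label{weyl}
Let $s\in\CC^a\otimes\CC^n\otimes\CC^n$ and $\ell\ge1$. Put $q=d(a,\ell)$ and $q'=d(a,\ell+1)$. Then
\[
s\kron\mm{1,1,q}\le\mm{1,1,n}^{\oplus(q+q')}.
\]
\end{lemma}

\begin{proof}
Regard $s$ as an $n\times n$ matrix $S(\xi)=\sum_{i=1}^a\xi_iS_i$ that depends linearly on $\xi\in\CC^a$. Let $Q_j$ be the space of forms of degree $j$ in $x_1,\dots,x_a$. Then $s\kron\mm{1,1,q}$ is the matrix $S(\xi)\otimes\id$ on $\CC^n\otimes Q_\ell$.

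Let $X(\xi)$ be multiplication by $\sum_i\xi_ix_i$, and let $D=\sum_iS_i\otimes\partial/\partial x_i$. The product rule gives
\begin{equation}\label{commutator}
S(\xi)\otimes\id=D\,(\id\otimes X(\xi))-(\id\otimes X(\xi))\,D .
\end{equation}
The 3-tensor $X(\xi)\colon Q_{j-1}\to Q_j$ has rank at most $\dim Q_j$. Indeed, choose $\dim Q_j$ points whose evaluations form a basis of $Q_j^*$. At each of them the value of a product is the product of the values, and the product is recovered by interpolation.

The map $D$ does not depend on $\xi$. So the first term of \eqref{commutator} is a restriction of the tensor
\[
\id\otimes X(\xi)\colon\CC^n\otimes Q_\ell\to\CC^n\otimes Q_{\ell+1},
\]
and hence of $\mm{1,1,n}^{\oplus q'}$. In the second term $X(\xi)$ maps $Q_{\ell-1}$ to $Q_\ell$, so that term is a restriction of $\mm{1,1,n}^{\oplus q}$.
\end{proof}

We use the lemma twice, first on matrix multiplication and then on $t$. The corresponding statement about exponents of matrix multiplication goes back to Lotti and Romani \cite{LR}; here we need the constant factor.

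\begin{corollary}\label{long}
For fixed $q$ and $n\to\infty$ we have $\rk(\mm{q,q,n})\le(2q+o(1))\,n$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{weyl} to $\mm{q,q,1}\in\CC^{q^2}\otimes\CC^q\otimes\CC^q$. With $m=d(q^2,\ell)$ and $m'=d(q^2,\ell+1)$ it gives $\rk(\mm{q,q,m})\le q(m+m')$. Cutting the range $[n]$ into blocks of size at most $m$, we get
\[
\rk(\mm{q,q,n})\le\lceil n/m\rceil\,q(m+m').
\]
Thus $\limsup_n\rk(\mm{q,q,n})/n\le q(1+m'/m)$ for every $\ell$. Now use \eqref{ratio}.
\end{proof}

\begin{proposition}\label{thin}
For every $a$ there is an $n_0$ such that $\trk(t)\le116\,n$ for all $n\ge n_0$ and all $t\in\CC^a\otimes\CC^n\otimes\CC^n$.
\end{proposition}

\begin{proof}
Let $\eps>0$. By \eqref{ratio} there is an $\ell$, depending only on $a$ and $\eps$, for which $q=d(a,\ell)$ and $q'=d(a,\ell+1)$ satisfy $q+q'\le(2+\eps)q$. Apply Lemma~\ref{weyl} to $t$ and take the Kronecker product of both sides with $\mm{q,q,1}$. This gives
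\[
t\kron\mm{q,q,q}\le\mm{q,q,n}^{\oplus(q+q')}.
\]
By Lemma~\ref{borrow} and Corollary~\ref{long},
\[
\rho(t)\le\frac{4}{3q^2}\,(2+\eps)q\,(2q+o(1))\,n
=\Bigl(\frac{16+8\eps}{3}+o(1)\Bigr)n,
\]
where the error term does not depend on $t$. Theorem~\ref{transfer} gives $\trk(t)\le8\ee\,(\rho(t)+1)$. Since $128\ee/3<115.99$, the claim follows on taking $\eps$ small and then $n$ large.
\end{proof}

For Kronecker powers the constant disappears.

\begin{corollary}
For fixed $a$ and $n\to\infty$, every $t\in\CC^a\otimes\CC^n\otimes\CC^n$ satisfies $\ark(t)\le(1+o(1))\,n$.
\end{corollary}

\begin{proof}
Fix $L$ and apply Proposition~\ref{thin} to $t^{\kron L}$, which has format $a^L\times n^L\times n^L$. For large $n$ we get $\ark(t)^L=\ark(t^{\kron L})\le\trk(t^{\kron L})\le116\,n^L$. Finally, $116^{1/L}\to1$ as $L\to\infty$.
\end{proof}

\section{A commutator identity with small matrices}\label{secfock}

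The identity matrix used in Proposition~\ref{thin} has size exponential in $a$, which is too large when $a$ is a power of $n$. In this section we prove a substitute. Let $p(j)$ be the number of partitions of $j$, and put $\bar p(E)=p(0)+\cdots+p(E)$.

\begin{proposition}\label{fock}
Let $E,M\ge1$ be integers, and put $a=\bar p(E)$, $h=\bar p(E+M)$ and $q=p(M)$. There are linear maps $F_y,F'_z\colon\CC^a\to\CC^h$ and $G_z,G'_y\colon\CC^h\to\CC^a$, for $y,z\in[q]$, such that
\begin{equation}\label{hurwitz}
G_zF_y+G'_yF'_z=\delta_{yz}\,\id_{\CC^a}\qquad\text{for all }y,z\in[q].
\end{equation}
\end{proposition}

The equations \eqref{hurwitz} are a bilinear version of the Hurwitz equations for composing sums of squares. They have an obvious solution with $h=aq$, and Hrube\v{s} \cite{Hrubes} found solutions that are smaller by a power. Proposition~\ref{fock} is only a tool here, and we claim no novelty for it. It is a truncation of the standard commutation relations of the free boson vertex algebra, see \cite{Kac}. We give a direct proof.

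Let $P=\CC[x_1,x_2,\dots]$, graded by giving $x_j$ weight $j$. The part $P_e$ of weight $e$ has dimension $p(e)$. For $k\ge1$ define the formal series of operators
\[
J_k^+(\zeta)=\partial_\zeta^{k-1}\sum_{j\ge1}\zeta^{j-1}x_j,
\qquad
J_k^-(\zeta)=\partial_\zeta^{k-1}\sum_{j\ge1}j\,\zeta^{-j-1}\frac{\partial}{\partial x_j}.
\]
In both series the coefficient of $\zeta^{j-k}$ changes the weight by $j$. Series with the same sign commute. Since $[J_1^-(\zeta),J_1^+(w)]=\sum_{j\ge1}j\,w^{j-1}\zeta^{-j-1}$, the commutator $[J_k^-(\zeta),J_l^+(w)]$ is the expansion for $|w|<|\zeta|$ of the scalar function
\[
c_{kl}(\zeta,w)=\partial_\zeta^{k-1}\partial_w^{l-1}\frac1{(\zeta-w)^2}
=\frac{(-1)^{k-1}(k+l-1)!}{(\zeta-w)^{k+l}}.
\]
In the same way, $[J_l^-(w),J_k^+(\zeta)]$ is the expansion of the \emph{same} function for $|w|>|\zeta|$.

A product of these series is \emph{normally ordered} if all factors $J^+$ stand to the left of all factors $J^-$. Every matrix entry of a normally ordered product, between $P_e$ and $P_{e'}$, is a Laurent polynomial. Indeed, only finitely many terms of the factors $J^-$ act nontrivially on $P_e$, and only finitely many terms of the factors $J^+$ keep the weight at most $e'$. So for a partition $\lambda=(\lambda_1,\dots,\lambda_r)$ of $M$ we may define operators $U_{\lambda,j}$ on $P$ by
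\[
U_\lambda(\zeta)=\sum_{I\subseteq[r]}\;\prod_{i\in I}J^+_{\lambda_i}(\zeta)\prod_{i\notin I}J^-_{\lambda_i}(\zeta)
=\sum_{j\in\ZZ}U_{\lambda,j}\,\zeta^{j-M}.
\]
They satisfy $U_{\lambda,j}P_e\subseteq P_{e+j}$.

For partitions $\lambda,\mu$ of $M$, put $\Gamma_{\lambda\mu}=0$ if their lengths differ. If both have length $r$, put
\[
\Gamma_{\lambda\mu}=(-1)^{M-r}\sum_{\sigma\in S_r}\prod_{i=1}^r(\lambda_i+\mu_{\sigma(i)}-1)!\,.
\]

\begin{lemma}\label{gram}
The $p(M)\times p(M)$ matrix $\Gamma$ is invertible.
\end{lemma}

\begin{proof}
The matrix is block diagonal, with one block for each length $r$. Give the real polynomials in $s$ the inner product $\int_0^\infty f(s)g(s)\,s\,\ee^{-s}\,ds$. The inner product of $s^{k-1}$ and $s^{l-1}$ is $(k+l-1)!$. So the block of length $r$ is a nonzero multiple of the Gram matrix of the tensors
\[
\sum_{\sigma\in S_r}s^{\lambda_{\sigma(1)}-1}\otimes\cdots\otimes s^{\lambda_{\sigma(r)}-1}.
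\]
These are nonzero and have disjoint monomial supports, so they are linearly independent.
\end{proof}

\begin{lemma}\label{wick}
Let $\lambda,\mu$ be partitions of $M$. Let $v\in P_e$, and let $\varphi\in P_{e'}^*$, extended by zero to the other weights. The series
\[
f_0(w)=\sum_j\varphi\bigl(U_{\lambda,e'-e-j}\,U_{\mu,j}\,v\bigr)\,w^{j-M},
\qquad
f_\infty(w)=\sum_j\varphi\bigl(U_{\mu,j}\,U_{\lambda,e'-e-j}\,v\bigr)\,w^{j-M}
\]
are the Laurent expansions at $0$ and at $\infty$ of a single rational function $f$. This function has no poles outside $\{0,1,\infty\}$, and
\[
\lim_{w\to1}(1-w)^{2M}f(w)=\Gamma_{\lambda\mu}\,\varphi(v).
\]
\end{lemma}

\begin{proof}
In $U_\lambda(\zeta)U_\mu(w)$, move every factor $J^-(\zeta)$ to the right of every factor $J^+(w)$. All commutators are scalars, so the result is a sum over the partial matchings between the parts of $\lambda$ and the parts of $\mu$ (this is Wick's theorem). A matching contributes a product of two things:
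\begin{enumerate}
\item the product of $c_{\lambda_i\mu_j}(\zeta,w)$ over its pairs $(i,j)$, expanded for $|w|<|\zeta|$;
\item the product of $J^+_{\lambda_i}(\zeta)+J^-_{\lambda_i}(\zeta)$ and $J^+_{\mu_j}(w)+J^-_{\mu_j}(w)$ over the unmatched parts, with each term written in normal order.
\end{enumerate}
The product $U_\mu(w)U_\lambda(\zeta)$ gives the same sum, now expanded for $|w|>|\zeta|$.

Apply both products to $v$ and then apply $\varphi$. The second factor becomes a Laurent polynomial in $\zeta$ and $w$. The two resulting series are homogeneous of degree $e'-e-2M$, and setting $\zeta=1$ turns them into $f_0$ and $f_\infty$. Hence these expand the same rational function, with poles only at $0$, $1$ and $\infty$.

The order of the pole at $w=1$ contributed by a matching is at most the sum of its matched parts. This sum is less than $2M$ unless all parts of $\lambda$ and $\mu$ are matched. The matchings that cover all parts contribute exactly $\Gamma_{\lambda\mu}\varphi(v)(1-w)^{-2M}$.
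\end{proof}

\begin{proof}[\upshape\bfseries Proof of Proposition~\ref{fock}]
For partitions $\lambda,\mu$ of $M$ put
\[
A_\lambda=\sum_{j\in\ZZ}U_{\lambda,j},
\qquad
B_\mu=\sum_{i=0}^{2M-1}(-1)^i\binom{2M-1}{i}U_{\mu,M-1-i}.
\]
The operator $A_\lambda$ maps $P$ to the completion $\widehat P=\prod_eP_e$. The operator $B_\mu$ changes weights by at most $M$ in either direction, so it acts on both $P$ and $\widehat P$.

In the notation of Lemma~\ref{wick}, consider the form $(1-w)^{2M-1}f(w)\,dw$. From the expansion $f_0$, its residue at $0$ is $\varphi(A_\lambda B_\mu v)$. From the expansion $f_\infty$, its residue at $\infty$ is $-\varphi(B_\mu A_\lambda v)$. Its residue at $1$ is $-\Gamma_{\lambda\mu}\varphi(v)$. The three residues sum to zero. As $v$ and $\varphi$ were arbitrary,
\[
A_\lambda B_\mu-B_\mu A_\lambda=\Gamma_{\lambda\mu}\,\id
\qquad\text{as maps }P\to\widehat P.
\]
Number the partitions of $M$ by $[q]$. By Lemma~\ref{gram} there are linear combinations $C_z$ of the $A_\lambda$ with
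\[
C_zB_y-B_yC_z=\delta_{yz}\,\id .
\]

Let $P_{\le e}=P_0\oplus\cdots\oplus P_e$, and let $\pi_e\colon\widehat P\to P_{\le e}$ be the projection. Identify $\CC^a$ with $P_{\le E}$ and $\CC^h$ with $P_{\le E+M}$. Since $B_y$ changes weights by at most $M$, we have $B_yP_{\le E}\subseteq P_{\le E+M}$ and $\pi_EB_y=\pi_EB_y\pi_{E+M}$. Hence the maps
\[
F_y=B_y,\qquad G_z=\pi_EC_z,\qquad F'_z=\pi_{E+M}C_z,\qquad G'_y=-\pi_EB_y,
\]
restricted to these spaces, satisfy \eqref{hurwitz}.
\end{proof}

\section{Polynomial savings in large formats}\label{seclarge}

We first convert a solution of \eqref{hurwitz} into a bound on $\rho$.

\begin{lemma}\label{split}
Suppose that \eqref{hurwitz} has a solution with parameters $a,h,q$. Then every $t\in\CC^a\otimes\CC^n\otimes\CC^n$ satisfies
\[
t\kron\mm{1,1,q}\le\mm{q,h,n}\oplus\mm{h,q,n}
\qquad\text{and}\qquad
\rho(t)\le\frac{8}{3q^2}\,\rk\bigl(\mm{q^2,hq,n}\bigr).
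\]
\end{lemma}

\begin{proof}
By \eqref{hurwitz} we have $t\kron\mm{1,1,q}=T+T'$, where
\begin{align*}
T&=\sum_{y,z}\bigl((G_zF_y\otimes\id\otimes\id)\,t\bigr)\kron(1\otimes b_y\otimes b_z),\\
T'&=\sum_{y,z}\bigl((G'_yF'_z\otimes\id\otimes\id)\,t\bigr)\kron(1\otimes b_y\otimes b_z).
\end{align*}
Define vectors $v_{yil},w_{zil}\in\CC^n$, for $i\in[h]$ and $l\in[n]$, by
\[
(F_y\otimes\id\otimes\id)\,t=\sum_{i,l}b_i\otimes v_{yil}\otimes b_l,
\qquad
(F'_z\otimes\id\otimes\id)\,t=\sum_{i,l}b_i\otimes b_l\otimes w_{zil}.
\]
Then
\begin{align*}
T&=\sum_{z,i,l}(G_zb_i)\otimes\Bigl(\sum_yv_{yil}\otimes b_y\Bigr)\otimes(b_l\otimes b_z),\\
T'&=\sum_{i,y,l}(G'_yb_i)\otimes(b_l\otimes b_y)\otimes\Bigl(\sum_zw_{zil}\otimes b_z\Bigr).
\end{align*}
In $T$ the three factors depend only on $(z,i)$, $(i,l)$ and $(l,z)$, so $T\le\mm{q,h,n}$. In $T'$ they depend only on $(i,y)$, $(y,l)$ and $(l,i)$, so $T'\le\mm{h,q,n}$. This proves the first claim.

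Taking the Kronecker product with $\mm{q,q,1}$ gives
\[
t\kron\mm{q,q,q}\le\mm{q^2,hq,n}\oplus\mm{hq,q^2,n},
\]
and the second claim follows from Lemma~\ref{borrow}.
\end{proof}

Let $\omega(u,v,w)$ be the infimum of all $\tau$ such that $\rk(\mm{\lceil n^u\rceil,\lceil n^v\rceil,\lceil n^w\rceil})=O(n^\tau)$. This function is symmetric and nondecreasing. By cutting into blocks, raising one argument by $\eps$ raises it by at most $\eps$.

\begin{theorem}\label{exponent}
Fix $\alpha,x>0$. Every $t\in\CC^a\otimes\CC^n\otimes\CC^n$ with $a\le n^\alpha$ satisfies $\trk(t)\le n^{\tau+o(1)}$, uniformly in $t$, where
\[
\tau=\omega\bigl(2x,\;x+\sqrt{\alpha^2+x^2},\;1\bigr)-2x .
\]
\end{theorem}

\begin{proof}
Hardy and Ramanujan \cite{HR} proved that $\ln p(j)=(c+o(1))\sqrt j$, with $c=\pi\sqrt{2/3}$. The same estimate holds for $\bar p(j)$, because $p(j)\le\bar p(j)\le(j+1)p(j)$.

Let $E$ and $M$ be the least positive integers with $\bar p(E)\ge n^\alpha$ and $p(M)\ge n^x$. Then $c\sqrt E=(\alpha+o(1))\ln n$ and $c\sqrt M=(x+o(1))\ln n$. Hence
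\[
q=p(M)=n^{x+o(1)},\qquad h=\bar p(E+M)=n^{\sqrt{\alpha^2+x^2}+o(1)}.
\]
Embed the first leg of $t$ in $\CC^{\bar p(E)}$. Proposition~\ref{fock} and Lemma~\ref{split} give $\rho(t)\le n^{\tau+o(1)}$. We have $\tau\ge1$ by flattening, so Theorem~\ref{transfer} gives the same bound for $\trk(t)$.
\end{proof}

To evaluate $\tau$ we use the following extension of the bound $\omega\le9/4$ of \cite{OAI}. It is due to Uzna\'nski \cite[Theorem~1.1]{Uzn} and to Amanov, van den Berg and Zuiddam \cite[Theorem~1.2]{ABZ}.

\begin{theorem}[\cite{Uzn,ABZ}]\label{rect}
Let $u\ge v\ge w>0$. If $w(u+v)\le uv$, then $\omega(u,v,w)=u+v$. Otherwise
\[
\omega(u,v,w)\le\frac{(uv+vw+wu)^2}{4uvw}.
\]
\end{theorem}

\begin{proposition}\label{alpha}
Fix $0<\alpha\le1$. Every $t\in\CC^a\otimes\CC^n\otimes\CC^n$ with $a\le n^\alpha$ satisfies $\trk(t)\le n^{1+\alpha^{4/3}+o(1)}$.
\end{proposition}

\begin{proof}
Put $\delta=\alpha^{4/3}$ and let $u>\delta$ solve $u(u-\delta)=\delta$. Put $w=u-\delta$ and $x=w/2$. Since $u^2\ge\delta$,
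\[
(u-x)^2-x^2=u(u-w)=u\delta\ge\delta^{3/2}=\alpha^2 .
\]
Thus $x+\sqrt{\alpha^2+x^2}\le u$. Moreover $w(u+1)=\delta+w=u$. So $w$ is smaller than both $u$ and $1$, and the first case of Theorem~\ref{rect} gives $\omega(w,u,1)=u+1$. In Theorem~\ref{exponent} we therefore have $\tau\le u+1-w=1+\delta$.
\end{proof}

\begin{proposition}\label{cubic}
Every $t\in\CC^n\otimes\CC^n\otimes\CC^n$ satisfies $\trk(t)\le n^{(11+2\sqrt2)/8+o(1)}$. In particular, $\trk(t)\le n^{1.73}$ when $n$ is large enough.
\end{proposition}

\begin{proof}
Take $\alpha=1$ and $x=1/\sqrt8$ in Theorem~\ref{exponent}. Then $2x=1/\sqrt2$ and $x+\sqrt{1+x^2}=\sqrt2$. The triple $(\sqrt2,1,1/\sqrt2)$ falls under the second case of Theorem~\ref{rect}, so
\[
\tau\le\frac14\Bigl(1+\frac3{\sqrt2}\Bigr)^2-\frac1{\sqrt2}=\frac{11+2\sqrt2}{8}<1.7286 .\qedhere
\]
\end{proof}

Propositions~\ref{thin}, \ref{alpha} and~\ref{cubic} together prove the theorem in the introduction.

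\begin{remark}\label{old}
A polynomial saving does not need Theorem~\ref{rect}. Le Gall \cite{LeGall} proved that $\omega(0.3,1,1)=2$. Take $\alpha=1$ and $x=0.15$ in Theorem~\ref{exponent}. Then $x+\sqrt{1+x^2}<1.162$, so $\tau\le2+0.162-0.3<1.87$.
\end{remark}

The saving carries over to higher orders. A general tensor in $(\CC^n)^{\otimes k}$ has border rank at least $n^{k-1}/k$.

\begin{corollary}
Let $k\ge3$ and let $n$ be large enough. Every $t\in(\CC^n)^{\otimes k}$ satisfies $\trk(t)\le n^{k-1.27}$.
\end{corollary}

\begin{proof}
Expand the last $k-3$ legs in the standard basis. This gives $t=t_1+\cdots+t_L$ with $L=n^{k-3}$, where each $t_i$ is the tensor product of a 3-tensor with basis vectors. Let $B>n^{1.73}$. By Proposition~\ref{cubic} there is a $C$ with $\rk(t_i^{\otimes j})\le CB^j$ for all $i$ and all $j\ge0$. Up to the order of the legs, each of the $L^N$ terms in the expansion of $t^{\otimes N}$ has the form $\bigotimes_it_i^{\otimes j_i}$ with $\sum_ij_i=N$. So it has rank at most $C^LB^N$. Hence $\trk(t)\le LB$, and we let $B$ decrease to $n^{1.73}$.
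\end{proof}

\end{document}
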